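# Every compactly supported state is ballistic for generic multidimensional quasi-periodic Schrödinger operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** For Schrödinger operators on $\mathbb R^d$, $d\ge2$, with a generic quasi-periodic potential, Karpeshina, Parnovski and Shterenberg proved a time-averaged ballistic lower bound for the second moment. It applies to those $\Psi\in C_c^\infty$ that are not annihilated by a certain projection $E_\infty$. They conjectured that $E_\infty\Psi\neq0$ for every nonzero $\Psi\in C_c^\infty$. We prove this for every nonzero compactly supported $\Psi\in L^2$. We also remove the time average, treat all moments, and identify the asymptotic velocity on the range of $E_\infty$. For almost every phase, we show that every nonzero compactly supported state of finite energy has a nonzero asymptotic velocity.

## 1. Introduction

Let $d\ge2$, $l>d$ and $\mathbb T^l=(\mathbb R/2\pi\mathbb Z)^l$. Fix $Q\in\mathbb N$ and a real trigonometric polynomial
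$$V(\theta)=\sum_{q\in\mathbb Z^l,\ |q|\le Q}V_qe^{iq\cdot\theta}.$$
After subtracting a constant, $V_0=0$. We use the maximum norm on $\mathbb Z^l$ and the Euclidean norm on $\mathbb R^d$. For $\omega=(\omega_1,\dots,\omega_l)\in[-\frac12,\frac12]^{dl}$, write $n\omega=\sum n_j\omega_j\in\mathbb R^d$ and $\omega x=(\omega_1\cdot x,\dots,\omega_l\cdot x)$. We study
$$H_\theta=-\Delta+V(\theta+\omega x)\quad\text{on }L^2(\mathbb R^d),\qquad \Psi_t=e^{-itH_\theta}\Psi .$$

Let $B_R$ be the ball of radius $R$ about $0$. A set $Z\subset\mathbb R^d$ has *density one* if $|Z\cap B_R|/|B_R|\to1$. The unitary Fourier transform is $\mathcal F\Psi=\hat\Psi$.

### Previous results

For almost every $\omega$, Karpeshina, Parnovski and Shterenberg [KPS1] constructed generalized eigenfunctions close to $e^{ik\cdot x}$, with eigenvalues $\lambda(k)$, for $k$ in a set $\mathcal G$ of density one. Superposing them defines an isometry $S_\theta:L^2(\mathcal G)\to L^2(\mathbb R^d)$; see Section 2. Put $E_\theta=S_\theta S_\theta^*$. For $\theta=0$ this is their projection $E_\infty$.

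The best transport result I know for these operators is the following. It extends a two-dimensional theorem of Karpeshina, Lee, Shterenberg and Stolz [KLSS].

**Theorem [KPS2, Theorem 1.1].** *Let $\theta=0$. For almost every $\omega$, if $\Psi\in C_c^\infty$ and $E_\infty\Psi\ne0$, then for some $c>0$ and all large $T$,*
$$\frac2T\int_0^\infty e^{-2t/T}\,\big\||x|\Psi_t\big\|^2\,dt>cT^2 .$$

Both [KLSS] and [KPS2] state the belief that $E_\infty\Psi\ne0$ for every nonzero $\Psi\in C_c^\infty$, and leave it open.

The conclusion is also one of the weaker notions of ballistic transport surveyed in [DMY]. *Strong ballistic transport* means that $t^{-1}e^{itH}xe^{-itH}\Psi$ has a nonzero limit. Strong or non-averaged results are known for periodic potentials [AK] and for classes of one-dimensional almost periodic operators [Z, GK, Y, GS].

### New results

For each $V$ there is a set of frequencies $\omega$ of full measure on which the following three theorems hold.

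**Theorem 1.** *Let $\theta\in\mathbb T^l$ be arbitrary, and let $\Psi\in L^2(\mathbb R^d)$ be nonzero and compactly supported.*

*(a) $E_\theta\Psi\neq0$. More precisely, for every $\varepsilon>0$ the set*
$$\{k\in\mathcal G:\ |S_\theta^*\Psi(k)-\hat\Psi(k)|<\varepsilon|\hat\Psi(k)|\}$$
*has density one.*

*(b) For every $m>0$,*
$$\liminf_{t\to\infty}t^{-m}\int|x|^m|\Psi_t|^2dx\ \ge\ \int_{\mathcal G}|\nabla\lambda|^m|S_\theta^*\Psi|^2dk\ >0 .$$
*For every nonempty open cone $\Gamma$ with vertex $0$ and every speed $v>0$,*
$$\liminf_{t\to\infty}\int_{x\in\Gamma,\ |x|>vt}|\Psi_t|^2dx>0 .$$

Part (a) proves the conjecture for the operators of [KPS2]. Part (b) with $m=2$ implies the theorem of [KPS2], and it needs no projection hypothesis, smoothness or time average.

Let $p=-i\nabla$, and define the mean velocity on the Sobolev space $W^{1,2}$ by
$$A(t)=\frac2t\int_0^te^{isH_\theta}\,p\,e^{-isH_\theta}\,ds .$$

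**Theorem 2.** *For every $\theta$ and every bounded continuous $F$ on $\mathbb R^d$,*
$$e^{itH_\theta}F(x/t)e^{-itH_\theta}S_\theta\longrightarrow S_\theta F(\nabla\lambda)\quad\text{strongly as }t\to\infty .$$
*If $(1+|k|)g\in L^2(\mathcal G)$, then $A(t)S_\theta g\to S_\theta(g\nabla\lambda)$ in norm.*

**Theorem 3.** *For almost every $\theta$, the following statements hold simultaneously for all the indicated $\Psi$.*

*(a) If $\Psi\in W^{1,2}$ is nonzero and compactly supported, then $t^{-1}e^{itH_\theta}xe^{-itH_\theta}\Psi$ converges in norm to a nonzero limit.*

*(b) If $0\ne\Psi\in C_c^\infty$ and $m>0$, then $\lim_{t\to\infty}t^{-m}\int|x|^m|\Psi_t|^2dx$ exists and lies in $(0,\infty)$.*

Theorem 3 concerns the whole state, including the component $(1-E_\theta)\Psi$, whose spectral type is unknown. I do not claim it for every phase.

### Method

Formally, $S_\theta^*\Psi(k)$ equals $\hat\Psi(k)$ plus small multiples of the values $\hat\Psi(k+n\omega)$. The difficulty is that these values may be far larger than $\hat\Psi(k)$.

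Section 3 shows that, for most $k$, they are larger by at most a factor $Ce^{C|n|}$. Section 4 shows that, for most $k$, their coefficients are $O(|k|^{-a|n|})$, up to a negligible remainder. Section 5 combines these facts. Sections 6 and 7 treat the dynamics; Section 7 uses Lance's noncommutative ergodic theorem.

## 2. Quoted results and preliminaries

### The eigenfunctions

We use the construction of [KPS1], as summarized and supplemented in [KPS2, Section 2]. For almost every $\omega$ there are $\gamma\in(0,\frac12]$, a measurable set $\mathcal G$ of large momenta, a real function $\lambda\in C^2(\mathbb R^d)$, and functions $u(k,\cdot)\in C(\mathbb T^l)$, measurable in $k\in\mathcal G$, with the following properties.

**(K1)** $|B_R\setminus\mathcal G|\le CR^{d-\gamma}$ for $R\ge1$.

**(K2)** For $k\in\mathcal G$, the function $U(k,x)=e^{ik\cdot x}u(k,\omega x)$ solves $(-\Delta+V(\omega x))U=\lambda(k)U$, and $\|u(k,\cdot)-1\|_\infty\le C|k|^{-\gamma}$.

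**(K3)** The function $\lambda(k)-|k|^2$ and its derivatives of order at most two tend to zero as $|k|\to\infty$.

**(K4)** There are trigonometric polynomials $u_j(k,\cdot)$ of degree at most $D_j=D_j(k)$, where $D_j$ is locally bounded in $k$ and $D_j\to\infty$ as $j\to\infty$. For some $c_0>0$,
$$\|u-u_j\|_\infty\le C\exp(-D_j^{c_0}),\qquad D_0\le|k|^{1/c_0},\qquad D_{j+1}\le\exp\big((|k|D_j)^{1/c_0}\big).$$

**(K5)** The map $S_0g=(2\pi)^{-d/2}\int_{\mathcal G}g(k)U(k,\cdot)\,dk$ extends to an isometry $L^2(\mathcal G)\to L^2(\mathbb R^d)$, and $E_\infty=S_0S_0^*$. The maps $S_0^{(j)}$, defined with $u_j$ in place of $u$, converge to $S_0$ in operator norm on each $L^2(\mathcal G\cap B_R)$.

Our $u$ is the lift to $\mathbb T^l$ of the function $1+u_\infty$ in [KPS2]. Lifting preserves sup norms because $\{\omega x\}$ is dense in $\mathbb T^l$. The sources are as follows.

- (K1) and (K2) are in [KPS2, §2.1], and (K3) is the extension lemma of [KPS2, §2.3].
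- (K4) is a weakened form of the convergence estimate in [KPS2, §§2.2, 2.4] and [KPS1, Lemma 11.3]. There the degree is $|k|^{r_j}$ and the error is $O(|k|^{-|k|^{r_j}})$. The exponents start from a constant and follow a recursion of the type $r_{j+1}=|k|^{r_j}$; see [KPS1, §1]. The constant $c_0$ makes the exact exponents immaterial.
- (K5) is in [KPS2, §2.2]. There $S_0S_0^*$ is a projection and $\|S_0-\mathcal F^{-1}|_{L^2(\mathcal G)}\|<1$. Thus $S_0$ is an injective partial isometry, hence an isometry.

### Other phases

Define $S_\theta$ and $S^{(j)}_\theta$ by replacing $\omega x$ with $\theta+\omega x$. On $L^2(\mathcal G\cap B_R)$ we have a finite sum
$$S_\theta^{(j)}g=\sum_ne^{in\cdot(\theta+\omega x)}\mathcal F^{-1}(a_{j,n}g),\tag{2.1}$$
where the Fourier coefficients $a_{j,n}(k)$ of $u_j$ are bounded. So $S_\theta^{(j)}$ is norm continuous in $\theta$. Also
$$S^{(j)}_{\omega y}g(x)=S_0^{(j)}(e^{-ik\cdot y}g)(x+y).$$
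By density of $\{\omega y\}$, the norm $\|S_\theta^{(j)}-S_\theta^{(i)}\|$ is independent of $\theta$. Hence $S_\theta^{(j)}\to S_\theta$ in norm on $L^2(\mathcal G\cap B_R)$, uniformly in $\theta$. The limit is an isometry for a dense set of phases, and therefore for all phases.

By translation and continuity, $e^{ik\cdot x}u(k,\theta+\omega x)$ is a distributional eigenfunction of $H_\theta$. If $g$ has bounded support, it follows that $S_\theta g\in W^{2,2}$ and $H_\theta S_\theta g=S_\theta(\lambda g)$. Consequently
$$e^{-itH_\theta}S_\theta=S_\theta e^{-it\lambda}.\tag{2.2}$$

### Two classical theorems

**Remez inequality [BG].** If $K\subset\mathbb R^r$ is a convex body, $Z\subset K$ has positive measure, and $P$ is a polynomial of degree at most $j$, then
$$\sup_K|P|\le\big(4r|K|/|Z|\big)^j\sup_Z|P|.$$
The complex case follows from the real case applied to $\operatorname{Re}(e^{i\alpha}P)$.

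**Lance's theorem [L].** Let $\alpha$ be an automorphism of a von Neumann algebra $\mathcal M$ that preserves a faithful normal state $\varrho$. For $B\in\mathcal M$ and $\varepsilon>0$ there is a projection $e\in\mathcal M$ with $\varrho(1-e)<\varepsilon$ such that $\frac1N\sum_{n=0}^{N-1}\alpha^n(B)\,e$ converges in norm.

### A Diophantine condition

**Lemma 2.1.** *For almost every $\omega$ there are $c>0$ and $\nu\ge1$ with the following property. If $r\le d$ and $q_1,\dots,q_r\in\mathbb Z^l$ are linearly independent with $|q_i|\le B$, then*
$$\Big|\sum t_i\,q_i\omega\Big|\ge cB^{-\nu}|t|\qquad(t\in\mathbb R^r).$$
*In particular, $|n\omega|\ge c|n|^{-\nu}$ for $n\neq0$.*

*Proof.* By adding standard basis vectors we may assume $r=d$. Let $Y$ be the matrix with columns $q_i\omega$. Then $\det Y$ is a nonzero polynomial in $\omega$ of degree $d$ with integer coefficients, so its maximum modulus on the cube is at least $c(d,l)$.

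By the Remez inequality, the set where $|\det Y|\le B^{-d(dl+2)}$ has measure at most $CB^{-dl-2}$. There are $O(B^{dl})$ tuples. Apply the Borel–Cantelli lemma over $B\in\mathbb N$ and discard the zero sets of the determinants. Almost every $\omega$ then satisfies $|\det Y|\ge cB^{-d(dl+2)}$ for all tuples. Since $\|Y\|\le CB$, we may take $\nu=d(dl+2)+d-1$. ∎

From now on, $\omega$ satisfies (K1)–(K5) and Lemma 2.1.

## 3. The Fourier transform at typical points

The first lemma uses the classical harmonic-function proof of Kolmogorov's weak-type inequality.

**Lemma 3.1.** *Let $P$ be a complex polynomial in one variable of degree at most $D$, and let $b>0$. For all $x\in\mathbb R$ outside a set of measure $CD/b$,*
$$|P(x+z)|\le e^{b|z|}|P(x)|\qquad\text{for all }z\in\mathbb C.$$
*The constant $C$ is absolute.*

*Proof.* We may assume $\deg P=D\ge1$. Form $\tilde P$ by replacing each zero $\zeta$ of $P$ with $\operatorname{Re}\zeta-i|\operatorname{Im}\zeta|$. Comparing factors gives
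$$|\tilde P(x)|=|P(x)|,\qquad |P(x+z)|\le|\tilde P(x+\operatorname{Re}z+i|z|)|.\tag{3.1}$$

The function $G=i\tilde P'/\tilde P$ has positive real part in the upper half-plane. Therefore
$$\varphi=\operatorname{Re}\frac{G}{G+b/2}$$
is harmonic there, $0<\varphi<1$, and $\varphi\ge\frac12$ exactly where $|G|\ge b/2$.

Since $G(iy)\sim D/y$, the function $\varphi$ is the Poisson integral of a nonnegative function with integral $\lim_{y\to\infty}\pi y\varphi(iy)=2\pi D/b$. The maximal function
$$\varphi^*(x)=\sup\{\varphi(x+s+iy):\ y>0,\ |s|\le y\}$$
is bounded by a constant times the Hardy–Littlewood maximal function of these boundary values. Hence $|\{\varphi^*\ge\frac12\}|\le CD/b$.

Suppose $\varphi^*(x)<\frac12$ and $P(x)\neq0$. Then $|\tilde P'/\tilde P|\le b/2$ on the segment from $x$ to $x+\operatorname{Re}z+i|z|$, whose length is at most $\sqrt2|z|$. Integrate along this segment and use (3.1). ∎

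**Lemma 3.2.** *Let $P$ be a complex polynomial in $d$ variables of degree at most $D$, and let $b,R>0$. For all $k\in B_R$ outside a set of measure $C_dR^{d-1}D/b$,*
$$|P(k+\xi)|\le e^{b|\xi|}|P(k)|\qquad\text{for all }\xi\in\mathbb R^d.$$

*Proof.* Put $b'=b/(8de)$. Call $(k,\eta)\in B_R\times B_1$ good if $|P(k+z\eta)|\le e^{b'|z|}|P(k)|$ for all $z\in\mathbb C$. This is a closed condition.

For fixed $\eta\neq0$, apply Lemma 3.1 on the lines parallel to $\eta$. The set of $k$ for which $(k,\eta)$ is not good has measure at most $CR^{d-1}D/b'$. By Fubini and Chebyshev, for $k$ outside a set of measure $2CR^{d-1}D/b'$, the good $\eta$ fill at least half of $B_1$.

For such $k$, write $P(k+\xi)=\sum_jP_j(\xi)$ with $P_j$ homogeneous of degree $j$. For good $\eta$ and $j\ge1$, Cauchy's estimate on $|z|=j/b'$ gives
$$|P_j(\eta)|\le(eb'/j)^j|P(k)|\le\frac{(eb')^j}{j!}|P(k)|.$$
The Remez inequality then gives $\sup_{B_1}|P_j|\le b^j|P(k)|/j!$. Use homogeneity and sum over $j$. ∎

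**Proposition 3.3.** *Let $\Psi\in L^2$ be compactly supported, with $f=\hat\Psi$ normalized by $\max|f|=1$. For every $\delta>0$ there is $b$ such that, for all large $R$ and all $k\in B_{2R}$ outside a set of measure $\delta R^d$,*
$$|f(k)|\ge e^{-bR},\qquad |f(k+\xi)|\le3e^{b|\xi|}|f(k)|\quad\text{for all }\xi\in\mathbb R^d.$$

*Proof.* Let $\operatorname{supp}\Psi\subset B_\rho$ and $|f(k_0)|=1$. For a constant $\kappa\ge3e\rho$, let $P$ be the Taylor polynomial of $f$ at $0$ consisting of the terms of degree less than $D=\lceil\kappa R\rceil$. Then
$$\sup_{B_{3R}}|f-P|\le C_\Psi\frac{(3\rho R)^D}{D!}\le C_\Psi(3e\rho/\kappa)^{\kappa R}.$$

Put $b_0=C_1\kappa/\delta$. Choose $C_1=C_1(d)$ so that the exceptional set of Lemma 3.2, on $B_{2R}$ and with exponent $b_0$, has measure at most $\delta R^d$. Now fix $\kappa=3e\rho\,e^{4C_1/\delta}$. The Taylor error is then at most $C_\Psi e^{-4b_0R}$.

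For non-exceptional $k$ and large $R$,
$$|P(k)|\ge e^{-3b_0R}|P(k_0)|\ge\tfrac12e^{-3b_0R}.$$
Thus the Taylor error is at most $|P(k)|/2$, and $|f(k)|\ge|P(k)|/2\ge e^{-4b_0R}$.

If $|\xi|\le R$, then
$$|f(k+\xi)|\le\big(e^{b_0|\xi|}+\tfrac12\big)|P(k)|\le3e^{b_0|\xi|}|f(k)|.$$
If $|\xi|>R$, then $|f(k+\xi)|\le1\le e^{4b_0|\xi|}|f(k)|$. Take $b=4b_0$. ∎

## 4. Decay of the eigenfunctions in momentum space

In this section $R$ is large, and constants depend only on $V$, $\omega$ and the data in (K1)–(K5). Put
$$\mathcal G_R=\mathcal G\cap\{R\le|k|<2R\},\qquad v_0=\sum|V_q|.$$
On $\ell^2(\mathbb Z^l)$ consider the self-adjoint operator
$$(h(k)\phi)_n=|k+n\omega|^2\phi_n+\sum_qV_q\phi_{n-q}.$$
Let $\psi(k)=(\psi_n(k))_n$ be the Fourier coefficients of $u(k,\cdot)$. Taking Fourier coefficients in (K2) and using Parseval's identity gives
$$h(k)\psi(k)=\lambda(k)\psi(k),\qquad\|\psi(k)-\delta_0\|\le C|k|^{-\gamma}.\tag{4.1}$$

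### Absence of a second quasimode

The eigenvectors $\psi(k)$ already account for almost all states per unit volume, so few $k$ can carry another approximate eigenvector. The next lemma makes this precise. A related counting idea is used to prove completeness in [JK].

Set $s=2l+\nu+1$. For $M\ge R$, let $\mathcal A(R,M)$ be the set of $k\in\mathcal G_R$ for which some unit vector $\phi$, supported in $\{0<|n|\le M\}$, satisfies
$$\|(h(k)-\lambda(k))\phi\|<M^{-s}.$$

**Lemma 4.1.** $|\mathcal A(R,M)|\le CR^{d-\gamma}$, *uniformly in $M\ge R$.*

*Proof.* The defining inequality is strict, so we can choose $\phi=\phi(k)$ measurably from a countable dense set of unit vectors.

*Step 1: separating the energies.* By (K3), cutting off $\lambda-|k|^2$ on a large fixed ball produces a function $\tilde\lambda$ with Hessian at least the identity. It equals $\lambda$ for $|k|\ge R/2$.

For $0<|m|\le2M$, the derivative of $\tilde\lambda(k+m\omega)-\tilde\lambda(k)$ in the direction of $m\omega$ is at least $|m\omega|\ge cM^{-\nu}$. So the set of $k\in B_{2R}$ with
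$$|\tilde\lambda(k+m\omega)-\tilde\lambda(k)|\le M^{-l-\nu}\quad\text{for some }0<|m|\le2M$$
has measure at most $CR^{d-1}$. Remove it from $\mathcal A(R,M)$ and call the remainder $\mathcal A'$.

*Step 2: almost orthogonality.* For $\xi\in\mathbb R^d$, let
$$I(\xi)=\{m:\ 0<|m|\le M,\ \xi+m\omega\in\mathcal A'\}.$$
For $m\in I(\xi)$ put $\phi^m_n=\phi_{n-m}(\xi+m\omega)$. This is a unit vector with
$$\|(h(\xi)-\lambda(\xi+m\omega))\phi^m\|<M^{-s}.$$
Self-adjointness and Step 1 give $|\langle\phi^m,\phi^{m'}\rangle|\le2M^{-l-1}$ for $m\ne m'$. Since $|I(\xi)|\le(2M+1)^l$, the Gram matrix has norm at most $2$. Hence
$$\sum_{m\in I(\xi)}|\langle z,\phi^m\rangle|^2\le2\|z\|^2\qquad(z\in\ell^2).\tag{4.2}$$
In particular, $w(\xi):=\sum_{m\in I(\xi)}|\langle\delta_0,\phi^m\rangle|^2\le2$.

Now suppose $\xi\in\mathcal G$ and $|\xi|\ge R/2$. Step 1 also separates $\lambda(\xi)$ from $\lambda(\xi+m\omega)$, so $|\langle\psi(\xi),\phi^m\rangle|\le2M^{-l-1}$. Write $\delta_0=\psi(\xi)+(\delta_0-\psi(\xi))$. By (4.1) and (4.2),
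$$w(\xi)\le CM^{-l-2}+CR^{-2\gamma}\le CR^{-2\gamma}.$$
For $\Sigma=\{R/2\le|\xi|\le3R\}$, property (K1) therefore gives
$$\int_\Sigma w\le2|\Sigma\setminus\mathcal G|+CR^{d-2\gamma}\le CR^{d-\gamma}.$$

*Step 3: counting.* Change variables in each term of $w$ and use $\phi_0(k)=0$:
$$\int_\Sigma w=\int_{\mathcal A'}\ \sum_{n:\ k+n\omega\in\Sigma}|\phi_n(k)|^2\,dk .$$
If $k\in\mathcal G_R$ and $k+n\omega\notin\Sigma$, then $\big||k+n\omega|^2-\lambda(k)\big|\ge R^2/2$. On the other hand, the sequence $(|k+n\omega|^2-\lambda(k))\phi_n(k)$ has norm at most $v_0+1$. So the inner sum is at least $1-CR^{-4}\ge\frac12$. Thus $|\mathcal A'|\le CR^{d-\gamma}$. ∎

For $\Lambda\subset\mathbb Z^l$, let $\partial\Lambda$ be the set of sites within distance $Q$ of both $\Lambda$ and its complement. By (4.1),
$$\big((h(k)-\lambda(k))1_\Lambda\psi\big)_n=\sum_qV_q\big(1_\Lambda(n-q)-1_\Lambda(n)\big)\psi_{n-q}.$$
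Consequently, if $k\in\mathcal G_R\setminus\mathcal A(R,M)$ and $\Lambda\subset\{0<|n|\le M\}$, then
$$\|1_\Lambda\psi(k)\|\le v_0M^s\,\|1_{\partial\Lambda}\psi(k)\|.\tag{4.3}$$

### Separation of resonances

Define
$$L_0=R^\beta,\qquad L_{j+1}=L_j^{2\nu+4}\quad(0\le j<d),$$
where the constant $\beta>0$ is fixed by $L_d^{\,l+\nu+1}=R^{1/2}$. Given $k\in\mathcal G_R$, call $n\in\mathbb Z^l$ *resonant* if
$$\big||k+n\omega|^2-\lambda(k)\big|\le L_0 .$$
The next lemma is a variant of the separation of resonant clusters in [B] and [KPS1].

**Lemma 4.2.** *For each resonant $n$ there is $L\in\{L_1,\dots,L_d\}$ such that no site $m$ with $L/4<|m-n|\le L$ is resonant.*

*Proof.* Put $\xi=k+n\omega$, so that $|\xi|\ge R/2$. Let $Z_j$ be the set of $q$ with $|q|\le L_j$ and $n+q$ resonant, and let $W_j\subset\mathbb R^l$ be its span. For $q\in Z_j$,
$$\big|2\xi\cdot q\omega+|q\omega|^2\big|\le2L_0,\qquad\text{hence}\quad|\xi\cdot q\omega|\le CL_j^2.\tag{4.4}$$

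Let $q_1,\dots,q_r\in Z_j$ be independent, with $r\le d$. Let $\xi'=\sum t_iq_i\omega$ be the orthogonal projection of $\xi$ onto the span of the $q_i\omega$. Then $|\xi'|^2=\sum t_i\,\xi\cdot q_i\omega\le C|t|L_j^2$, so Lemma 2.1 gives
$$|\xi'|\le CL_j^{\nu+2}.\tag{4.5}$$
If $r=d$, then $\xi'=\xi$, which contradicts $L_d^{\nu+2}\le R^{1/2}$. Thus $\dim W_d\le d-1$, and $W_j=W_{j+1}$ for some $j<d$.

If this space is zero, take $L=L_{j+1}$. Otherwise choose a basis $q_1,\dots,q_r\in Z_j$ of it. Each $q\in Z_{j+1}$ has the form $\sum t_iq_i$, so $\xi\cdot q\omega=\xi'\cdot q\omega$. By (4.4) and (4.5), $|q\omega|\le CL_j^{\nu+2}$. Lemma 2.1 now gives $|t|\le CL_j^{2\nu+2}$, and hence
$$|q|\le CL_j^{2\nu+3}\le L_{j+1}/4 .$$
Again $L=L_{j+1}$ works. ∎

### The decay estimate

Put $N=e^{L_0}$ and $a=\beta/(20Q)$.

**Proposition 4.3.** *For all $k\in\mathcal G_R$ outside a set of measure $CR^{d-\gamma}\log R$,*
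$$|\psi_n(k)|\le2R^{-a|n|}\qquad(0<|n|\le N/2),\tag{4.6}$$
$$\sup_{\theta\in\mathbb T^l}\Big|u(k,\theta)-\sum_{|n|\le N/4}\psi_n(k)e^{in\cdot\theta}\Big|\le e^{-R^2}.\tag{4.7}$$

*Proof. Step 1: an outer scale.* Put $s'=s+l+1$. Given $k\in\mathcal G_R$, let $j$ be the first index with $D_j^{c_0}\ge R^3$. By (K4), $\log D_j\le R^C$. Let $M=M(k)$ be the smallest number of the form $\exp(2^i)$, $i\in\mathbb N$, that is at least $\max(D_j,e^{R^2})$. Then
$$\log M\le2\max(\log D_j,R^2)=o(D_j^{c_0})\qquad(R\to\infty).$$
Therefore
$$\deg u_j\le M,\qquad\|u-u_j\|_\infty\le M^{-s'},\qquad R^2\le\log M\le R^C.\tag{4.8}$$
As $k$ ranges over $\mathcal G_R$, the number $M(k)$ takes only $O(\log R)$ values.

*Step 2: the exceptional set.* Remove $\mathcal A(R,2N)$, and remove $\mathcal A(R,2M)$ for each of these values of $M$. By Lemma 4.1 this costs measure at most $CR^{d-\gamma}\log R$.

Also remove every $k$ for which some $n$ with $0<|n|\le L_d$ is resonant. For fixed $n$, such $k$ satisfy $\big|2k\cdot n\omega+|n\omega|^2\big|\le L_0+1$, which defines a slab of width at most $CL_0L_d^\nu$. The total cost is at most $CR^{d-1}L_d^{\,l+\nu+1}=CR^{d-1/2}$.

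Fix one of the remaining $k$.

*Step 3: proof of (4.6).* We claim that for each $n$ with $0<|n|\le N$ there is $\ell\ge1$ such that
$$|\psi_n|\le R^{-a\ell}\max_{|m-n|\le\ell}|\psi_m|.\tag{4.9}$$
At any nonresonant site $n\in\mathbb Z^l$, the eigenvalue equation gives
$$|\psi_n|\le\frac{v_0}{L_0}\max_{|m-n|\le Q}|\psi_m|\le R^{-\beta/2}\max_{|m-n|\le Q}|\psi_m|.\tag{4.10}$$
This implies (4.9) with $\ell=Q$.

If $n$ is resonant, then $|n|>L_d$. Take $L$ from Lemma 4.2 and put
$$\Lambda=\{m:|m-n|\le L/2\}\subset\{0<|m|\le2N\},\qquad \mu=\max_{|m-n|\le L}|\psi_m|.$$
Starting at a site of $\partial\Lambda$, we can apply (4.10) successively $J=\lfloor L/(5Q)\rfloor$ times. Indeed, every site $m$ reached satisfies $\big||m-n|-L/2\big|\le Q+L/5<L/4$, so it is nonresonant. Thus $|\psi_m|\le R^{-\beta J/2}\mu$ on $\partial\Lambda$. By (4.3) and $L\ge L_0^2$,
$$|\psi_n|\le Ce^{sL_0}L^{l/2}R^{-\beta J/2}\mu\le R^{-aL}\mu .$$
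This proves (4.9).

Now start at $0<|n|\le N/2$ and apply (4.9) repeatedly, each time moving to a maximizing site. All $|\psi_m|$ are at most $2$. If the process never stops, then $\psi_n=0$. Otherwise it reaches $0$ or a site with $|m|>N$, and the lengths $\ell$ used sum to at least $|n|$. This proves (4.6).

*Step 4: proof of (4.7).* Let $M=M(k)$ and $\Lambda=\{N/4<|n|\le M+Q\}$. Then
$$\partial\Lambda\subset\{\,\big||n|-N/4\big|\le Q\,\}\cup\{|n|>M\}.$$
Use (4.6) on the first set, and (4.8) with Parseval's identity on the second:
$$\|1_{\partial\Lambda}\psi\|\le CN^{l/2}R^{-a(N/4-Q)}+M^{-s'}\le2M^{-s'}.$$
The last inequality holds because $N=\exp(R^\beta)$ while $\log M\le R^C$. By (4.3) at scale $2M$ and Cauchy–Schwarz,
$$\sum_{n\in\Lambda}|\psi_n|\le CM^{l/2+s-s'}.$$

Let $\Pi_M$ denote Fourier truncation to $|n|\le M$. Since $\Pi_Mu_j=u_j$,
$$\|u-\Pi_Mu\|_\infty\le\|u-u_j\|_\infty+\|\Pi_M(u_j-u)\|_\infty\le CM^{l/2-s'}.$$
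The sum of the last two bounds is at most $M^{-1}\le e^{-R^2}$. ∎

## 5. Proof of Theorem 1(a)

Normalize $\Psi$ so that $f=\hat\Psi$ satisfies $\max|f|=1$. By Fubini's theorem,
$$S_\theta^*\Psi(k)=(2\pi)^{-d/2}\int\Psi(x)e^{-ik\cdot x}\,\overline{u(k,\theta+\omega x)}\,dx .$$

Fix $\delta>0$ and take $b$ from Proposition 3.3. Let $k\in\mathcal G_R$ avoid the exceptional sets of Propositions 3.3 and 4.3. By (4.7),
$$S_\theta^*\Psi(k)=\sum_{|n|\le N/4}\overline{\psi_n(k)}\,e^{-in\cdot\theta}f(k+n\omega)+O\big(e^{-R^2}\|\Psi\|_{L^1}\big).$$
Now use (4.1), (4.6), Proposition 3.3 and $|n\omega|\le C|n|$:
$$\frac{|S_\theta^*\Psi(k)-f(k)|}{|f(k)|}\le CR^{-\gamma}+6\sum_{n\ne0}\big(e^{Cb}R^{-a}\big)^{|n|}+C_\Psi e^{bR-R^2}.$$
Since $b$ does not depend on $R$, the right side tends to zero as $R\to\infty$, uniformly in $\theta$.

Together with (K1), this shows that the set in Theorem 1(a) omits measure at most $\delta R^d+o(R^d)$ from the shell $R\le|k|<2R$. As $\delta$ is arbitrary, the omitted measure is $o(R^d)$. Summing over dyadic shells shows that the set has density one.

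On this set, taken with $\varepsilon=\frac12$, we have $S_\theta^*\Psi\ne0$. Hence $\|E_\theta\Psi\|=\|S_\theta^*\Psi\|>0$. ∎

## 6. Proofs of Theorems 2 and 1(b)

We drop the index $\theta$. For $\varphi\in C_c^\infty$ and $\Psi\in W^{1,2}$ we have the Heisenberg identity
$$e^{itH}\varphi\Psi_t-\varphi\Psi=\int_0^te^{isH}\big(2\nabla\varphi\cdot p-i\Delta\varphi\big)\Psi_s\,ds.\tag{6.1}$$
It follows by differentiation for $\Psi\in W^{2,2}$ and extends by continuity. All derivatives of the potential are bounded, so $e^{-itH}$ is bounded on each $W^{r,2}$ uniformly in $t$. In particular, $A(t):W^{1,2}\to L^2$ is uniformly bounded.

### First assertion of Theorem 2

For $z\in L^2(\mathbb R^d)$ and $\eta\in\mathbb R^d$,
$$e^{it\lambda}\mathcal Fe^{i\eta\cdot x/t}\mathcal F^{-1}e^{-it\lambda}z=e^{it(\lambda(k)-\lambda(k-\eta/t))}z(k-\eta/t)\longrightarrow e^{i\eta\cdot\nabla\lambda}z$$
in $L^2$. By Fourier inversion and dominated convergence, for $F\in C_c^\infty$,
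$$F(x/t)\mathcal F^{-1}(e^{-it\lambda}z)-\mathcal F^{-1}\big(e^{-it\lambda}F(\nabla\lambda)z\big)\longrightarrow0 .$$

Let $g\in L^2(\mathcal G\cap B_R)$. Applying this to each of the finitely many terms of (2.1) gives
$$F(x/t)S^{(j)}e^{-it\lambda}g-S^{(j)}e^{-it\lambda}F(\nabla\lambda)g\longrightarrow0 .$$
Replacing $S^{(j)}$ by $S$ changes this expression by at most $2\|F\|_\infty\|S-S^{(j)}\|\,\|g\|$, uniformly in $t$. Let $j\to\infty$ and use (2.2). This proves the assertion for such $g$ and $F\in C_c^\infty$, and then for $F\in C_c$ by uniform approximation.

For bounded continuous $F$, choose $\chi\in C_c^\infty$ equal to $1$ on $\nabla\lambda(B_R)$. The case just proved shows that $(1-\chi(x/t))e^{-itH}Sg\to0$, so we may replace $F$ by $F\chi$. Finally, functions $g$ of bounded support are dense. ∎

### Second assertion of Theorem 2

By (2.2), $\|Sg\|_{W^{1,2}}\le C\|(1+|k|)g\|$. It therefore suffices to treat $g$ supported in some $B_R$. Put $\Phi=Sg\in W^{2,2}$ and take $L>4\sup_{B_R}|\nabla\lambda|$.

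The first assertion gives $\|1_{|x|\ge Ls/2}\Phi_s\|\to0$ as $s\to\infty$. For fixed $s_0$, the set $\{\Phi_s:0\le s\le s_0\}$ is compact in $L^2$. These two facts imply
$$\sup_{0\le s\le t}\|1_{|x|\ge Lt/2}\Phi_s\|\longrightarrow0 .$$

Let $\chi$ be smooth and real, equal to $0$ on $|y|\le L/2$ and to $1$ on $|y|\ge L$. For $t\ge1$, integration by parts gives
$$\|\chi(x/t)\nabla\Phi_s\|^2\le C\|1_{|x|\ge Lt/2}\Phi_s\|\,\|\Phi_s\|_{W^{2,2}}.$$
Hence $\sup_{0\le s\le t}\|1_{|x|\ge Lt}\nabla\Phi_s\|\to0$.

Choose $F\in C_c^\infty$ with $F(y)=y_j$ for $|y|\le L$. Identity (6.1) with $\varphi=F(x/t)$ now gives
$$e^{itH}F(x/t)\Phi_t-F(x/t)\Phi=A_j(t)\Phi+o(1).$$
The first term on the left tends to $S(g\,\partial_j\lambda)$. The second tends to $F(0)\Phi=0$. ∎

### Proof of Theorem 1(b)

Let $F\ge0$ be bounded and continuous, and put $F_t=e^{itH}F(x/t)e^{-itH}\ge0$. Write $\Psi=Sg+\Psi^\perp$ with $g=S^*\Psi$. Then
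$$\langle F_t\Psi,\Psi\rangle\ge\langle F_tSg,Sg\rangle+2\operatorname{Re}\langle F_tSg,\Psi^\perp\rangle .$$
By Theorem 2, $F_tSg\to SF(\nabla\lambda)g$, which is orthogonal to $\Psi^\perp$. Therefore
$$\liminf_{t\to\infty}\int F(x/t)|\Psi_t|^2dx\ge\int_{\mathcal G}F(\nabla\lambda)|S^*\Psi|^2dk.\tag{6.2}$$
By monotone approximation, as in [DLY], this extends to all lower semicontinuous $F\ge0$.

Apply (6.2) to $F(y)=|y|^m$ and to the indicator of the open set $\{y\in\Gamma:|y|>v\}$. Since $\nabla\lambda(k)=2k+o(1)$, in both cases $F(\nabla\lambda(k))>0$ for all large $k$ in some open cone. By Theorem 1(a), $S^*\Psi\neq0$ on a set of density one. So the right side of (6.2) is positive. ∎

## 7. Proof of Theorem 3

For a class of one-dimensional quasi-periodic operators, Kachkovskiy [K] proved convergence of the mean velocity in the phase-averaged sense, and hence almost surely along a subsequence of times. Lance's theorem gives almost sure convergence along all times, with no spectral assumption.

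**Proposition 7.1.** *For almost every $\theta$, the limit $\mathcal V\Psi=\lim_{t\to\infty}A(t)\Psi$ exists for every $\Psi\in W^{1,2}$.*

*Proof.* Let $(T_yf)(x)=f(x+y)$, so that $T_yH_\theta T_y^{-1}=H_{\theta+\omega y}$. Let $\mathcal M$ consist of the essentially bounded measurable operator families $B=(B_\theta)$ such that
$$T_yB_\theta T_y^{-1}=B_{\theta+\omega y}\qquad\text{for all }y\in\mathbb Z^d\text{ and almost all }\theta .$$
This is a von Neumann algebra on $L^2(\mathbb T^l;L^2(\mathbb R^d))$. Indeed, it is the commutant of $L^\infty(\mathbb T^l)$ together with the unitaries $\Phi(\theta)\mapsto T_y\Phi(\theta-\omega y)$. It contains all bounded Borel functions of $H=(H_\theta)$.

Let $\chi_y$ be the indicator of $y+[0,1)^d$. For $B\ge0$, define the usual trace per unit volume
$$\tau(B)=\int\operatorname{Tr}(\chi_0B_\theta\chi_0)\,d\theta .$$
Covariance gives
$$\tau(B^*B)=\sum_{y\in\mathbb Z^d}\int\|\chi_yB_\theta\chi_0\|_{HS}^2\,d\theta=\sum_{y\in\mathbb Z^d}\int\|\chi_0B_\theta\chi_{-y}\|_{HS}^2\,d\theta=\tau(BB^*).$$
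Thus $\tau$ is invariant under conjugation by unitaries of $\mathcal M$.

By the Feynman–Kac formula, the kernel of $e^{-H_\theta}$ is bounded by $e^{\|V\|_\infty}$ times the free heat kernel. So $e^{-H_\theta}\chi_0$ is Hilbert–Schmidt, uniformly in $\theta$. With a normalizing constant $Z$, the formula
$$\varrho(B)=Z^{-1}\int\operatorname{Tr}\big(\chi_0e^{-H_\theta}B_\theta e^{-H_\theta}\chi_0\big)\,d\theta$$
defines a normal state. By the unitary invariance of $\tau$, it is invariant under $\alpha(B)=e^{iH}Be^{-iH}$.

The state is faithful. If $\varrho(B^*B)=0$, then $Be^{-H}\chi_0=0$. By covariance, $Be^{-H}\chi_y=0$ for all $y\in\mathbb Z^d$. Since $e^{-H}$ has dense range, $B=0$.

Put $K=H+\|V\|_\infty+1$ and $B=A_j(1)K^{-1/2}\in\mathcal M$. For positive integers $n$,
$$\frac1n\sum_{i=0}^{n-1}\alpha^i(B)=A_j(n)K^{-1/2}.$$
By Lance's theorem there are projections $e_r\in\mathcal M$, $r\in\mathbb N$, with $\varrho(1-e_r)<1/r$, such that $A_j(n)K^{-1/2}e_r$ converges in norm as $n\to\infty$. The norm in $\mathcal M$ is the essential supremum of the fibre norms. So, outside one null set of phases, this convergence holds in the fibre for every $r$.

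By faithfulness, $\bigvee_re_r=1$, so $\sum_r2^{-r}e_r$ has trivial kernel. The same is then true in almost every fibre. Thus for almost every $\theta$, the ranges of the $e_{r,\theta}$ span a dense subspace of $L^2(\mathbb R^d)$.

For these $\theta$, the uniformly bounded operators $A_j(n)K_\theta^{-1/2}$ converge strongly. Finally, $\|(A_j(t)-A_j(\lfloor t\rfloor))K_\theta^{-1/2}\|=O(1/t)$, and $K_\theta^{-1/2}$ maps $L^2$ onto $W^{1,2}$. ∎

Fix a phase as in Proposition 7.1, and write $H=H_\theta$ and $X(t)=e^{itH}xe^{-itH}$. Let $\chi\in C_c^\infty$ equal $1$ near the origin.

### Part (a)

Take $\varphi=x_j\chi(\epsilon x)$ in (6.1) and let $\epsilon\to0$. For compactly supported $\Psi\in W^{1,2}$ this gives the standard identity (see [RS])
$$X(t)\Psi=x\Psi+tA(t)\Psi .$$
Hence $X(t)\Psi/t\to\mathcal V\Psi$. If $\Psi\ne0$, the limit is nonzero by Theorem 1(b) with $m=2$. ∎

### Part (b)

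Normalize $\|\Psi\|=1$.

*The law of $x/t$ converges.* Each $\mathcal V_j$ is symmetric and bounded from $W^{1,2}$ to $L^2$. It commutes with $e^{isH}$, because $e^{isH}A_j(t)e^{-isH}-A_j(t)=O(|s|/t)$ as a map $W^{1,2}\to L^2$. It therefore restricts to a bounded self-adjoint operator on the range of each $1_{(-\infty,E]}(H)$. So $\mathcal V_j\pm i$ have dense range, and $\mathcal V_j$ is essentially self-adjoint. The space $C_c^\infty$ is a core, being dense in $W^{1,2}$.

For $\Phi\in C_c^\infty$, part (a) gives
$$\big(X_j(t)/t\pm i\big)^{-1}(\mathcal V_j\pm i)\Phi-\Phi=\big(X_j(t)/t\pm i\big)^{-1}\big(\mathcal V_j-X_j(t)/t\big)\Phi\longrightarrow0 .$$
Thus $X_j(t)/t$ converges to the closure $\overline{\mathcal V}_j$ in the strong resolvent sense. The corresponding unitary groups converge strongly, and so
$$\int e^{i\eta\cdot x/t}|\Psi_t|^2dx\longrightarrow\big\langle e^{i\eta_1\overline{\mathcal V}_1}\cdots e^{i\eta_d\overline{\mathcal V}_d}\Psi,\Psi\big\rangle .$$
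The limit is continuous in $\eta$. By Lévy's continuity theorem, the law of $x/t$ under $|\Psi_t|^2dx$ converges weakly.

*Its moments are bounded.* We claim that for all multi-indices $\alpha$ and all integers $r\ge0$,
$$\|x^\alpha\Psi_t\|_{W^{r,2}}\le C_{\alpha,r}(1+|t|)^{|\alpha|}.\tag{7.1}$$
This holds for $\alpha=0$. For $\alpha\neq0$, take $\varphi=x^\alpha\chi(\epsilon x)$ in (6.1). Each derivative of $\varphi$ of positive order is $O((1+|x|)^{|\alpha|-1})$, uniformly in $\epsilon\le1$. The $W^{r,2}$ norm of the integrand is therefore at most
$$C\sum_{|\alpha'|<|\alpha|}\|x^{\alpha'}\Psi_s\|_{W^{r+1,2}}.$$
Integrating in $s$ and letting $\epsilon\to0$ proves (7.1) by induction on $|\alpha|$.

By (7.1), every moment of $x/t$ is bounded for $t\ge1$. Weak convergence and uniform integrability imply that $t^{-m}\int|x|^m|\Psi_t|^2dx$ has a finite limit for every $m>0$. The limit is positive by Theorem 1(b). ∎

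**Remark.** Compact support in Theorem 1(a) cannot be replaced by Schwartz decay. The construction of [KPS1] takes place at energies $\lambda\ge\lambda_*>0$, whereas $\inf\sigma(H_\theta)\le0$ because $V$ has mean zero. Choose $\zeta\in C_c^\infty((-\infty,\lambda_*))$ and $\Phi\in C_c^\infty$ with $\Psi=\zeta(H_\theta)\Phi\ne0$. Estimate (7.1) holds for every phase, so Fourier inversion of $\zeta$ shows that $\Psi$ is a Schwartz function. By (2.2), $S_\theta^*\Psi=\zeta(\lambda)S_\theta^*\Phi=0$.
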